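\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ketbra}[2]{\left|#1\right\rangle\left\langle#2\right|}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cb}{C_{\mathfrak b}}

\begin{document}

\title{Global stability of the limit cycle in a mean field quantum laser equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the global dynamics of the mean field quantum master equation of a single-mode laser. Fagnola and Mora proved that a locally stable limit cycle is born when the cooperative parameter $\Cb$ crosses $1$. Let $\kappa$ and $\gamma$ be the damping rates of the field and of the polarization. We prove that if $\kappa\le5\gamma/3$, then for every $\Cb>1$ each regular solution converges exponentially fast to the limit cycle, unless its initial mean values lie on a manifold of codimension two, in which case it converges to the stationary state. The constant $5/3$ is optimal. For $\kappa>5\gamma/3$ global stability is lost below the second laser threshold. We locate the loss to leading order at both ends of this range: it occurs at $\Cb\sim\frac{192}{5}(3\kappa/\gamma-5)^{-2}$ as $\kappa/\gamma\downarrow5/3$, and at $\Cb\sim\kappa/(4\gamma)$ as $\kappa/\gamma\to\infty$. The main step is a new Lyapunov function for the Lorenz equations. It shows that all their solutions converge to equilibria, at every Rayleigh number, whenever $3\sigma\le2b+1$, and this condition is also necessary.
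\end{abstract}

\noindent{\it AMS}: 34D23, 34C37, 37L15, 78A60, 81S22.

\section{Introduction}

In this paper we determine when the limit cycle of a quantum laser model attracts all states outside an exceptional set, rather than nearby states only.

The model describes one cavity mode in resonance with many pumped two-level atoms. In the mean field approximation, the density operator $\rho_t$ on $\ell^2(\mathbb Z_+)\otimes\mathbb C^2$ solves
\begin{equation}\label{eq:laser}
\frac{d}{dt}\rho_t=-\ii[\mathcal H(\rho_t),\rho_t]+2\kappa\,\mathcal D_a\rho_t+\gamma(1-d)\,\mathcal D_{\sigma^-}\rho_t+\gamma(1+d)\,\mathcal D_{\sigma^+}\rho_t ,
\end{equation}
where $\mathcal D_L\varrho=L\varrho L^*-(L^*L\varrho+\varrho L^*L)/2$ and
\[
\mathcal H(\varrho)=\omega\bigl(N+\tfrac12\sigma^3\bigr)+\ii g\bigl(\Tr(\sigma^-\varrho)a^\dagger-\Tr(\sigma^+\varrho)a+\Tr(a^\dagger\varrho)\sigma^--\Tr(a\varrho)\sigma^+\bigr).
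\]
Here $a$ is the annihilation operator, $N=a^\dagger a$, and $\sigma^\pm,\sigma^3$ are the usual spin matrices. The parameters satisfy $\kappa,\gamma>0$, $|d|<1$ and $g,\omega\in\mathbb R\setminus\{0\}$. The mean values $A=\Tr(\rho_ta)$, $S=\Tr(\rho_t\sigma^-)$ and $D=\Tr(\rho_t\sigma^3)$ obey the Maxwell-Bloch equations
\begin{equation}\label{eq:MB}
\begin{gathered}
\dot A=-(\kappa+\ii\omega)A+gS,\qquad \dot S=-(\gamma+\ii\omega)S+gAD,\\
\dot D=-4g\,\Re(\overline AS)-2\gamma(D-d).
\end{gathered}
\end{equation}
The relevant parameters are $\Cb=g^2d/(\kappa\gamma)$ and $\sigma=\kappa/\gamma$. The second laser threshold is
\[
C_2=\frac{\sigma(\sigma+5)}{\sigma-3}\quad\text{if }\sigma>3,\qquad C_2=+\infty\quad\text{if }\sigma\le3 .
\]

Fagnola and Mora \cite{FM} proved that for $\Cb<1$ all regular solutions of \eqref{eq:laser} converge to a stationary state in which no light is emitted. Their main result, \cite[Theorem 2.6]{FM}, says that for $1<\Cb<C_2$ a limit cycle of coherent states attracts the solutions whose initial mean values are close enough to it. Thus it does not tell whether a laser switched on near the dark state reaches the cycle.

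For the mean values this is a classical problem, since \eqref{eq:MB} contains the Lorenz equations \cite{Lorenz}
\begin{equation}\label{eq:L}
\dot x=\sigma(y-x),\qquad\dot y=rx-y-xz,\qquad\dot z=xy-bz
\end{equation}
with $b=2$ and $r=\Cb$ (see \cite{Haken,FGM}). All solutions of \eqref{eq:L} are known to converge to equilibria if $2\sigma\le b$, or if $2\sigma>b$ and $r<(\sigma+b)(b+1)/\sigma$ (see \cite{LKKK} and \cite[Theorem 1]{KMSPS}). For the laser these conditions read $\kappa\le\gamma$ and $\Cb<3+6\gamma/\kappa$. Criteria for the complex system are given in \cite{LR} and \cite[Theorem 4]{KMSPS}. For $\sigma=10$ and $b=8/3$, Parker \cite{Parker} reached $r\le12$ by a computer-assisted proof. In the opposite direction, the origin has a homoclinic loop for some $r$ exactly when $3\sigma>2b+1$ \cite{Leonov88,Chen,Leonov12}, and under the same inequality averaging yields a periodic orbit for large $r$ \cite{Robbins,Sparrow}. Absence of homoclinic loops does not exclude other recurrent motions. As far as we know, convergence for all $r$ was open in the range $b/2<\sigma\le(2b+1)/3$.

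First, we close this gap for every $b>0$. It follows that the local theorem of \cite{FM} is global on its whole range $1<\Cb<C_2$ if and only if $\kappa\le5\gamma/3$. The basin of the cycle is then open and dense, and it contains every regular state with $\Im(\overline AS)\neq0$.

Second, we treat $\kappa>5\gamma/3$. We prove global stability for $1<\Cb\le(\kappa-\gamma)^2/(4\kappa\gamma)$, a bound that is asymptotically optimal for bad cavities. We also find the asymptotically optimal bound as $\kappa/\gamma\downarrow5/3$. The exact threshold for a fixed $\kappa/\gamma>5/3$ remains open (see Remark \ref{rem:open}).

To lift these results to density operators, we show that \eqref{eq:laser} has a globally attracting five-dimensional invariant set, by the gentle measurement argument of Winter \cite{Winter}. To study \eqref{eq:L} we use its classical form as a damped Duffing oscillator with a filtered feedback, together with an energy-type function $M$. Functions of this kind are familiar from the work on homoclinic loops cited above, and the Melnikov computation in Lemma \ref{lem:cross} is standard. The new ingredients are the non-polynomial Lyapunov functions of Lemmata \ref{lem:lyap} and \ref{lem:bad}, and the barrier argument of Lemma \ref{lem:large}.

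Section \ref{sec:main} states the results on \eqref{eq:laser}, and Section \ref{sec:lorenz} those on \eqref{eq:L}. Section \ref{sec:proofs} contains all proofs.

\subsection{Notation}

A density operator $\varrho$ is called regular if $N\varrho N$ has finite trace. By a solution of \eqref{eq:laser} we mean an $N$-weak solution in the sense of \cite{FM19}. We use the norm
\[
\|\varrho\|_*=\Tr\bigl|(1+N)^{1/2}\varrho\,(1+N)^{1/2}\bigr| .
\]
It dominates the trace norm, and it controls the mean values of $a$, of $N$ and of the squared quadratures. We write $\mathcal E(\alpha)$ for the unit coherent vector with $a\,\mathcal E(\alpha)=\alpha\,\mathcal E(\alpha)$, and $f^+=\max\{f,0\}$. The letters $K,\lambda$ denote positive constants that may change from line to line.

We rely on three facts from \cite{FM19,FM}.
\begin{itemize}
\item[(F1)] Each regular density operator is the initial datum of a unique solution of \eqref{eq:laser}, and \eqref{eq:MB} holds along it \cite[Theorem 2.1]{FM19}.
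\item[(F2)] Every solution satisfies $\frac d{dt}\Tr(\rho_tN)=-2\kappa\Tr(\rho_tN)+2g\Re(\overline SA)$ \cite[Lemma 4.9]{FM}.
\item[(F3)] Let $1<\Cb<C_2$, and set $\omega=0$ in \eqref{eq:MB}. The equilibria with $A\ne0$ form a circle, and every solution starting close enough to this circle converges exponentially fast to one of its points \cite[Lemma 4.11]{FM}.
\end{itemize}

\section{Global quantum Hopf bifurcation}\label{sec:main}

\subsection{Invariant sets}

For $A,S\in\mathbb C$ and $D\in\mathbb R$ with $4|S|^2+D^2\le1$, consider the regular density operator
\[
\Sigma(A,S,D)=\ketbra{\mathcal E(A)}{\mathcal E(A)}\otimes\begin{pmatrix}(1+D)/2&S\\ \overline S&(1-D)/2\end{pmatrix},
\]
whose mean values are $A,S,D$. The stationary state and the limit cycle of \cite{FM} are
\[
\varrho_\infty=\Sigma(0,0,d),\qquad
\varrho_c(\vartheta)=\Sigma\Bigl(A_*\e^{-\ii\vartheta},\,\frac\kappa gA_*\e^{-\ii\vartheta},\,\frac d{\Cb}\Bigr),\qquad
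A_*=\frac{\gamma\sqrt{\Cb-1}}{\sqrt2\,|g|}.
\]
For all values of the parameters, the range of $\Sigma$ is invariant and attracts every solution.

\begin{theorem}\label{th:reduction}
Let $\rho_t$ solve \eqref{eq:laser}, and put $\nu=\Tr(\rho_0N)-|A(0)|^2$. Then, for all $t\ge0$,
\[
\bigl\|\rho_t-\Sigma(A(t),S(t),D(t))\bigr\|_*\le6\bigl(1+|A(t)|^2\bigr)\bigl(\sqrt\nu\,\e^{-\kappa t}+\nu\,\e^{-2\kappa t}\bigr).
\]
\end{theorem}

\begin{proof}
See Section \ref{sec:pr-reduction}.
\end{proof}

\subsection{Long-time behavior}

\begin{definition}
Let $\Cb>1$. We call \eqref{eq:laser} \emph{globally stable} if for each solution there are $K,\lambda>0$ and $\vartheta\in\mathbb R$ such that
\[
\|\rho_t-\varrho_c(\omega t-\vartheta)\|_*\le K\e^{-\lambda t}\quad\forall t\ge0,
\qquad\text{or}\qquad
\|\rho_t-\varrho_\infty\|_*\le K\e^{-\lambda t}\quad\forall t\ge0 .
\]
A solution is \emph{pulsating} if its trace distance to the set $\{\varrho_\infty\}\cup\{\varrho_c(\vartheta):\vartheta\in\mathbb R\}$ does not tend to $0$.
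\end{definition}

Our main result is the following dichotomy.

\begin{theorem}\label{th:main}
If $\kappa\le5\gamma/3$, then \eqref{eq:laser} is globally stable for every $\Cb>1$. If $\kappa>5\gamma/3$, then \eqref{eq:laser} has a pulsating solution for some $\Cb\in\left]1,C_2\right[$.
\end{theorem}

\begin{proof}
See Section \ref{sec:pr-main}.
\end{proof}

Convergence to $\varrho_\infty$ does occur for some initial data (see \cite[Theorem 2.3]{FM}), but it is exceptional.

\begin{theorem}\label{th:basin}
Suppose that $1<\Cb<C_2$ and that \eqref{eq:laser} is globally stable. There is a three-dimensional immersed submanifold $W$ of $\mathbb C^2\times\mathbb R$, contained in $\{\Im(\overline AS)=0\}$, such that $\rho_t\to\varrho_\infty$ if and only if $(A(0),S(0),D(0))\in W$. The basin of the limit cycle is open and dense, for $\|\cdot\|_*$, in the set of regular density operators.
\end{theorem}

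\begin{proof}
See Section \ref{sec:pr-main}.
\end{proof}

We next locate the loss of global stability when $\sigma=\kappa/\gamma>5/3$.

\begin{theorem}\label{th:bad}
Fix $\eta\in\left]0,1\right[$.
\begin{itemize}
\item[(a)] Equation \eqref{eq:laser} is globally stable whenever $1<\Cb\le(\sigma-1)^2/(4\sigma)$. If $\sigma$ is large enough, then it has a pulsating solution whenever $(1+\eta)\sigma/4\le\Cb<C_2$.
\item[(b)] Set $C_*=\frac{192}5(3\sigma-5)^{-2}$. If $\sigma>5/3$ is close enough to $5/3$, then \eqref{eq:laser} is globally stable whenever $1<\Cb\le(1-\eta)C_*$, and it has a pulsating solution whenever $\Cb\ge(1+\eta)C_*$.
\item[(c)] For each $\sigma$, \eqref{eq:laser} is globally stable if $\Cb>1$ is close enough to $1$.
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{sec:pr-main}.
\end{proof}

\begin{remark}\label{rem:open}
Numerical evidence suggests that all solutions of \eqref{eq:L} converge up to the first homoclinic bifurcation (see \cite{Sparrow,Parker}). We do not prove this for a fixed $\sigma>5/3$. Theorem \ref{th:nonconv}(a) below shows that convergence fails once the separatrix has changed sign, and Theorem \ref{th:bad} gives the converse only to leading order at the two ends of the range. For real solutions, the explicit bound in Theorem \ref{th:bad}(a) improves on $r<3+6/\sigma$ only when $\sigma>7+6\sqrt2$.
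\end{remark}

\section{Lorenz equations}\label{sec:lorenz}

This section concerns the real system \eqref{eq:L} with $\sigma,b>0$ and $r>1$. We recall some standard facts (see \cite{Sparrow}). All solutions are bounded for $t\ge0$. The equilibria are the saddle $O=(0,0,0)$ and the points $E^\pm$ with $x=y=\pm\sqrt{b(r-1)}$ and $z=r-1$. The points $E^\pm$ are asymptotically stable if $\sigma\le b+1$, or if $\sigma>b+1$ and $r<r_H=\sigma(\sigma+b+3)/(\sigma-b-1)$. They are hyperbolic and unstable if $\sigma>b+1$ and $r>r_H$. For $b=2$ we have $r_H=C_2$. The \emph{separatrix} is the branch of the unstable manifold of $O$ that starts in $x>0$.

\begin{definition}
A solution of \eqref{eq:L} is \emph{complete} if it is defined and bounded on $\mathbb R$, and \emph{nontrivial} if it is not the constant $O$. We say that \eqref{eq:L} has \emph{property (P)} if every nontrivial complete solution converges to $E^+$ or to $E^-$ as $t\to+\infty$.
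\end{definition}

\begin{theorem}\label{th:lorenz}
Let $3\sigma\le2b+1$. Then, for every $r>1$, \eqref{eq:L} has property (P) and each of its solutions converges to an equilibrium.
\end{theorem}

\begin{proof}
See Section \ref{sec:pr-lorenz}.
\end{proof}

\begin{theorem}\label{th:lorenz2}
Let $b=2$, and fix $k_0\in\left]0,8\right[$. Property (P) holds in each of the following cases:
\begin{itemize}
\item[(a)] $r\le(\sigma-1)^2/(4\sigma)$;
\item[(b)] $\sigma>5/3$ is close enough to $5/3$, depending only on $k_0$, and $(3\sigma-5)\sqrt{\sigma(r-1)}\le k_0$;
\item[(c)] $r$ is close enough to $1$, depending on $\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{sec:pr-lorenz2}.
\end{proof}

The next theorem shows that the constants above are optimal. Part (b) is essentially known \cite{Robbins,Sparrow}, and we include a short proof.

\begin{theorem}\label{th:nonconv}
Fix $\eta>0$. System \eqref{eq:L} has a solution that does not converge to an equilibrium in each of the following cases:
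\begin{itemize}
\item[(a)] $E^+$ is asymptotically stable and $x$ takes a negative value on the separatrix;
\item[(b)] $3\sigma>2b+1$ and $r$ is large enough;
\item[(c)] $b=2$, $\sigma>5/3$ is close enough to $5/3$, and $(3\sigma-5)\sqrt{\sigma(r-1)}\ge8+\eta$;
\item[(d)] $b=2$, $\sigma$ is large enough, and $(1+\eta)\sigma/4\le r<r_H$.
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{sec:pr-nonconv}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of theorems from Section \ref{sec:lorenz}}

\subsubsection{Preliminaries}

Set
\[
\mu=\sigma+1,\quad\beta=2\sigma-b,\quad\theta=\beta/b,\quad\epsilon=2\beta-\mu=3\sigma-2b-1,\quad R=\sigma(r-1),
\]
and let $\lambda_-<0<\lambda_+$ be the roots of $\lambda^2+\mu\lambda=R$. Note that $\lambda_-<-\mu$. With $q=x^2/2$ and $Z=\sigma z$, system \eqref{eq:L} becomes
\begin{equation}\label{eq:duffing}
\ddot x+\mu\dot x+(Z-R)x=0,\qquad\dot Z=\dot q+2\sigma q-bZ .
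\end{equation}
Hence every complete solution satisfies
\begin{equation}\label{eq:m}
Z=q+\theta m,\qquad\text{where}\quad m(t)=b\int_0^\infty\e^{-bs}q(t-s)\,ds,\qquad\dot m=b(q-m).
\end{equation}
If $x$ has a double zero, then $x\equiv0$. So along a nontrivial complete solution the zeros of $x$ are simple and $m>0$. Define
\[
M=2(R-\theta m)q-q^2-\dot x^2-\mu x\dot x .
\]
Differentiating and using \eqref{eq:duffing} and \eqref{eq:m}, we get
\begin{equation}\label{eq:M}
\dot M+\mu M=2\beta mq-\epsilon q^2=\mu mq-\epsilon q(q-m).
\end{equation}
At a zero of $x$ we have $M=-\dot x^2$. Where $x\ne0$, the function $v=\dot x/x$ satisfies $\dot q=2vq$ and
\begin{equation}\label{eq:v}
\dot v=R-Z-v^2-\mu v=\frac12\Bigl(\frac Mq-q\Bigr).
\end{equation}

We collect three standard estimates. For the third, see also \cite{DG}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] If $Z\ge0$ and $x$ has no zeros along a complete solution, then $\lambda_-\le v\le\lambda_+$.
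\item[(b)] If a solution tends to $O$, then $|x|+|\dot x|\le K\e^{\lambda_-t}$ for $t\ge0$. In particular, if it is complete, then $\e^{\mu t}M\to0$.
\item[(c)] If $b=2$, then $\Delta=r^2-|y|^2-(z-r)^2$ satisfies $\dot\Delta+2\Delta=2z^2$. Complete solutions therefore have $0\le Z\le2\sigma r$ and $|x|,|y|\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:v}, $\dot v\le(\lambda_+-v)(v-\lambda_-)$. A value outside $[\lambda_-,\lambda_+]$ would force $v$ to blow up, forward or backward in time.

(b) Since $O$ is hyperbolic, $Z$ decays exponentially. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, the first equation in \eqref{eq:duffing} has two solutions asymptotic to $\e^{\lambda_\pm t}$, together with their derivatives. Only the decaying one can contribute to $x$. Finally, $|M|\le K(x^2+\dot x^2)$.

(c) The identity follows by differentiation, and it gives $\Delta\ge0$ on complete solutions. The bound on $x$ follows from $\dot x=\sigma(y-x)$.
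\end{proof}

\subsubsection{Proof of Theorem \ref{th:lorenz}}\label{sec:pr-lorenz}

For $\xi,n>0$ put
\[
F(\xi,n)=\frac\xi n+\frac n\xi-2\ge0,\qquad G(\xi,n)=(\xi-1)\log n .
\]
The sum $F+G^+$ vanishes only at $\xi=n=1$.

\begin{lemma}\label{lem:ineq}
We have $G\ge G^+-F/2$ and $(\xi-1)(\xi/n-1)\le\max\{1,\xi\}\,(2F+G^+)$.
\end{lemma}

\begin{proof}
If $G<0$, then $\xi-1/\xi$ and $1/n-n$ have the same sign, and
\[
F=\frac{(\xi n-1)^2}{\xi n}+\Bigl(\xi-\frac1\xi\Bigr)\Bigl(\frac1n-n\Bigr)\ge|\xi-1|\cdot2|\log n|=2|G| .
\]
This proves the first inequality. For the second, put $p=\xi/n$, so that $F=(p-1)^2/p$. We may assume $(\xi-1)(p-1)>0$. If $|\log n|\le|\log p|$, then $\xi$ lies between $1$ and $p^2$, which gives $|\xi-1|\le2\max\{1,\xi\}|p-1|/p$. Otherwise $\log n$, $\log\xi$ and $\log p$ have the same sign. Then $G>0$, $p$ lies between $1$ and $\xi$, and
$|p-1|\le\max\{1,\xi\}|\log p|\le\max\{1,\xi\}|\log n|$.
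\end{proof}

The following lemma is the core of the paper. Its case (b) will serve for Theorem \ref{th:lorenz2}.

\begin{lemma}\label{lem:lyap}
A nontrivial complete solution converges to $E^+$ or $E^-$ in each of the following cases:
\begin{itemize}
\item[(a)] $\beta>0$ and $\epsilon\le0$;
\item[(b)] $b=2$, $0<\epsilon\le1/2$, $x$ has no zeros, and for all large $t$ we have $M>0$ and $\epsilon q\le m/2$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with an identity. Suppose that $q>0$, and that $M_*$ is a positive bounded function with $\dot M_*+\mu M_*=\mu mq-\epsilon_*q(q-m)$ for a constant $\epsilon_*$. Set
\[
\xi=\frac qm,\qquad n=\frac{M_*}{m^2},\qquad\Psi=\frac mb+\frac m\mu\Bigl(2+\frac{\epsilon_*}b+\log n\Bigr).
\]
Since $m$ and $M_*$ are bounded, $\Psi$ is bounded above. We have $M_*/q-q=m(n/\xi-\xi)$ and
\[
\dot m=bm(\xi-1),\qquad\frac{\dot n}n=\mu\Bigl(\frac\xi n-1\Bigr)-\epsilon_*(\xi-1)\frac\xi n-2b(\xi-1).
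\]
Therefore
\begin{equation}\label{eq:key}
\dot\Psi+\frac{M_*}q-q=m\Bigl[F+\frac b\mu G-\frac{\epsilon_*}\mu(\xi-1)\Bigl(\frac\xi n-1\Bigr)\Bigr].
\end{equation}

In case (a), put $\tau=2\beta/\mu\in\left]0,1\right]$. By \eqref{eq:M}, $M=\tau M_1+(1-\tau)M_2$, where $M_1$ and $M_2$ are the bounded solutions on $\mathbb R$ of
\[
\dot M_1=\mu(mq-M_1),\qquad\dot M_2=\mu(q^2-M_2).
\]
Both are positive. Hence $M>0$, and so $x$ has no zeros. Moreover,
\begin{equation}\label{eq:sqrt}
\frac d{dt}\frac{2\sqrt{M_2}}\mu+\frac{M_2}q-q=\frac{(q-\sqrt{M_2})^2(q+\sqrt{M_2})}{q\sqrt{M_2}}\ge0 .
\end{equation}
Take $M_*=M_1$, $\epsilon_*=0$ and
\[
\Phi=2v+\tau\Psi+(1-\tau)\frac{2\sqrt{M_2}}\mu .
\]
Combining \eqref{eq:v}, \eqref{eq:key}, \eqref{eq:sqrt} and Lemma \ref{lem:ineq} gives
\[
\dot\Phi\ge\tau m\Bigl[\Bigl(1-\frac b{2\mu}\Bigr)F+\frac b\mu G^+\Bigr],
\]
where both coefficients are positive because $b<2\sigma<2\mu$.

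In case (b), take $M_*=M$, $\epsilon_*=\epsilon$ and $\Phi=2v+\Psi$ for large $t$. Here $2/3\le b/\mu\le3/4$ and $\epsilon\max\{1,\xi\}/\mu\le3/16$. So \eqref{eq:v}, \eqref{eq:key} and Lemma \ref{lem:ineq} give $\dot\Phi\ge m(F+G^+)/4$.

In both cases $\Phi$ is bounded above, by Lemma \ref{lem:basic}(a), and hence
\begin{equation}\label{eq:int}
\int^{+\infty}m\,(F+G^+)\,dt<\infty .
\end{equation}
Suppose that along times $t_j\to+\infty$ the solution tends to a point $p$ with $x\ne0$. For small $h>0$, the functions $q$ and $m$ stay in a compact subset of $\left]0,\infty\right[$ on the intervals $[t_j,t_j+h]$. The function $\xi\mapsto\inf_n(F+G^+)$ is continuous, and it is positive for $\xi\neq1$. By \eqref{eq:int}, the complete solution through $p$ has $q=m$ on $[0,h]$. Then $x$ is constant there, and so $p=E^\pm$.

Any other complete solution in the limit set has $x\equiv0$, and so it is trivial. The limit set is connected, and thus it is a single equilibrium. By \eqref{eq:M}, $\e^{\mu t}M$ is eventually positive and non-decreasing. Lemma \ref{lem:basic}(b) therefore excludes $O$.
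\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lorenz}]
The hypothesis says that $\epsilon\le0$. If $\beta>0$, then (P) follows from Lemma \ref{lem:lyap}(a). If $\beta\le0$, we use the classical energy
\[
U=\tfrac12\dot x^2+\tfrac12q^2+(\theta m-R)q-\tfrac12\theta m^2,\qquad\dot U=-\mu\dot x^2+\beta(q-m)^2 .
\]
By LaSalle's principle, a non-constant complete solution goes from one equilibrium to another with a smaller value of $U$. Since $U=0$ at $O$ and $U=-Rq/2<0$ at $E^\pm$, (P) holds again.

The limit set of an arbitrary solution is a union of complete orbits. By (P), it is $\{O\}$ or it contains one of $E^\pm$. These points are asymptotically stable because $\sigma<b+1$, and so the solution converges.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:lorenz2}}\label{sec:pr-lorenz2}

In this subsection $b=2$, and so $\theta=\sigma-1$, $\beta=2\sigma-2$ and $\epsilon=3\sigma-5$. Let $\mathcal A$ be the union of all complete orbits. It is compact by Lemma \ref{lem:basic}(c). Differentiation shows that
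\begin{equation}\label{eq:V}
V=\tfrac12\bigl[(Z-R)^2+(\sigma y)^2+\sigma x^2\bigr]\qquad\text{satisfies}\qquad\dot V=-2Z(Z-R)-\dot x^2 .
\end{equation}

\begin{lemma}\label{lem:bad}
If $R\le\mu^2/4$ and $Z\le R+\mu^2/4$ on $\mathcal A$, then (P) holds.
\end{lemma}

\begin{proof}
Along a nontrivial complete solution, $\psi=\e^{\mu t/2}x$ solves $\ddot\psi=(R+\mu^2/4-Z)\psi$. Thus $\psi^2$ is convex. It tends to $0$ at $-\infty$, and so it is non-decreasing. It follows that $x$ has no zeros and that $v\ge-\mu/2$.

Write $f=v^2+\mu v$, so that $Z=R-f-\dot v$. By \eqref{eq:V} and \eqref{eq:duffing},
\begin{align*}
-\tfrac12\dot V&=(f+\dot v)^2-R(f+\dot v)+qv^2,\\
\tfrac d{dt}(v\dot v)&=\dot v^2-v\dot f-2qv^2-\sigma\dot q+2v(R-f-\dot v).
\end{align*}
Let $p$ be a polynomial with $p'(v)=4v^2+(3\mu+2)v-R$, and set
\[
\Phi=-\tfrac12V-v\dot v-\sigma q-p(v)+\tfrac12R(\mu+2)\log q .
\]
Subtracting the two identities above, we obtain
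\[
\dot\Phi=v^2\bigl[3q+(v+\mu)(v+\mu+2)-R\bigr]\ge\mu v^2 .
\]
By Lemma \ref{lem:basic}(a) and \eqref{eq:v}, all terms of $\Phi$ are bounded except the last, which is bounded above. Hence $\int_0^\infty v^2\,dt<\infty$, and $q$ stays away from $0$ for $t\ge0$. Since $\dot v$ is bounded, $v\to0$. So $x$ is a nonzero constant along every solution in the limit set, which is therefore $\{E^+\}$ or $\{E^-\}$.
\end{proof}

For large $R$ we rescale. The following formulas hold for any $b$, and we will use them again in Section \ref{sec:pr-nonconv}. Put $\delta=R^{-1/2}$, $k=\epsilon/\delta$ and
\[
X=\delta x,\quad Q=\delta^2q,\quad\zeta=\delta^2Z,\quad u=\delta m,\quad\mathcal M=\delta^2M,\quad w=\delta v .
\]
Primes denote derivatives with respect to $s=t/\delta$. Then $Q=X^2/2$, $w=X'/X$, $\zeta=Q+\theta\delta u$, and
\begin{gather}
X''+\mu\delta X'+(\zeta-1)X=0,\qquad u'=bQ-b\delta u,\label{eq:sc1}\\
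\mathcal M'+\mu\delta\mathcal M=2\beta uQ-kQ^2,\label{eq:sc2}\\
w'=1-\zeta-w^2-\mu\delta w=\tfrac12\bigl(\delta^2\mathcal M/Q-Q\bigr).\label{eq:sc3}
\end{gather}

\begin{lemma}\label{lem:large}
Consider a sequence of parameters with $b=2$, $\sigma\downarrow5/3$, $R\to\infty$ and $k\le k_0<8$. Then (P) holds for all but finitely many of its terms.
\end{lemma}

\begin{proof}
We omit the index of the sequence. Assertions are meant for large indices, with constants independent of the index. We have $8/3<\mu<3$, $\beta>4/3$ and $2/3<\theta<1$. By Lemma \ref{lem:basic}(c), on $\mathcal A$,
\[
0\le Q\le\zeta\le3,\qquad0\le\delta u\le9/2,\qquad|X'|+|Q'|+|u'|\le K .
\]
Fix $\ell$ and $w_1$ with $k_0/6<\ell<4/3$ and $1<w_1<4/(3\ell)$. Set $c=(6\ell-k_0)/2$ and $H=\mathcal M+\ell uQ$. Where $X=0$ we have $H'+\mu\delta H=0$ and $\delta^2H=-(X')^2$. Where $X\ne0$, \eqref{eq:sc1}--\eqref{eq:sc3} and $\mu>2$ give
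\begin{align}
H'+\mu\delta H&\ge Q\bigl[2u(\beta+\ell w)-(k_0-2\ell)Q\bigr],\label{eq:H1}\\
\delta^2H&=Q\bigl[2-2w^2-2\mu\delta w-Q-(2\theta-\ell\delta)\delta u\bigr]\le3Q .\label{eq:H2}
\end{align}

\medskip
\emph{Step 1. We have $H'+\mu\delta H\ge cQ^2$ at all points of $\mathcal A$ with $X\neq0$ and $w\ge-w_1$.}

Otherwise, along a subsequence there are such points, which we place at $s=0$, where
\begin{equation}\label{eq:contra}
2u(\beta+\ell w)<(k_0-2\ell+c)Q .
\end{equation}
Since $\beta+\ell w\ge4/3-\ell w_1>0$, this implies $u(0)\le KQ(0)$. Hence $\delta u\to0$ locally uniformly in $s$. By \eqref{eq:sc1}, a subsequence of $X/(|X(0)|+|X'(0)|)$ converges in $C^1_{\rm loc}$ to a nonzero solution $Y$ of $Y''=Y-\chi Y^3$, for some $\chi\ge0$.

Now $u(0)=\int_{-\infty}^0\e^{2\delta s}X^2ds$, and so Fatou's lemma yields $\int_{-\infty}^0Y^2ds\le KY(0)^2$. Thus $Y(0)\ne0$. Moreover, $Y$ is a multiple of $\e^s$ if $\chi=0$, and of a translate of $\sech s$ if $\chi>0$, since all other solutions with $\chi>0$ are periodic or constant. In both cases $w_0=Y'(0)/Y(0)$ exceeds $-1$, and $\int_{-\infty}^0Y^2ds=Y(0)^2/(1+w_0)$. Using Fatou's lemma again we get
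\[
\liminf\,(1+w(0))\,\frac{u(0)}{Q(0)}\ge2 .
\]
As $\beta>\ell$, \eqref{eq:contra} gives $4\ell\le k_0-2\ell+c$. This contradicts the choice of $c$.

\medskip
\emph{Step 2. We have $H\ge0$ on $\mathcal A$.}

Suppose that the minimum of $H$ on the compact invariant set $\mathcal A$ is negative. At a minimum point $H'=0$, and so $H'+\mu\delta H<0$. Hence $X\ne0$ there, and $w<-w_1$ by Step 1. Then \eqref{eq:H1} and \eqref{eq:H2} give
\begin{align*}
\frac{\delta H'}{2Q}&\ge\mu\bigl(w^2-1-\mu\delta|w|\bigr)+\delta u\bigl(\mu\theta+\beta-\tfrac12\mu\ell\delta-\ell|w|\bigr)\\
&\ge\tfrac83\bigl(w^2-1-3\delta|w|\bigr)-\bigl(6|w|-13\bigr)^+ ,
\end{align*}
where we used $\mu\theta+\beta>28/9$ and $\delta u\le9/2$. For small $\delta$ the last expression is positive for all $|w|\ge w_1$, which contradicts $H'=0$.

\medskip
Fix now a nontrivial complete solution. By Step 2, $X$ has no zeros. Lemma \ref{lem:basic}(a) gives $w\ge\delta\lambda_->-w_1$. So Step 1 applies at all times, and
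\begin{equation}\label{eq:H3}
H(s)\ge c\int_0^\infty\e^{-\mu\delta\tau}Q(s-\tau)^2\,d\tau .
\end{equation}

\emph{Step 3. We have $u(s)\ge48$ for all large $s$.}

There is $c_1>0$ such that $\zeta(s)\ge1/2$ implies $H(s)\ge c_1$. Indeed, if $Q(s)\ge1/4$, this follows from \eqref{eq:H3} and $|Q'|\le K$. Otherwise $\delta u(s)\ge1/4$. Since $\mu<3$, the Cauchy-Schwarz inequality then shows that the integral in \eqref{eq:H3} is at least $\delta u(s)^2/4\ge1/(64\delta)$.

Next, let $I$ be an interval on which $\zeta<1/2$. By \eqref{eq:sc3}, $w'\ge1/8$ at the points of $I$ where $|w|\le1/2$. So, apart from a subinterval of length at most $8$, $I$ consists of an initial part where $w\le-1/2$ and a final part where $w\ge1/2$. Recall that $(\log Q)'=2w$. Hence $I\ne\mathbb R$, because $Q$ is bounded, and the oscillation of $\log Q$ on $I$ is at least $|I|/2-4$.

Choose $s_0$ with $\zeta(s_0)\ge1/2$, and put $T=6\log(1/\delta)$. As $\e^{\mu\delta s}H$ is increasing, $H\ge c_1/2$ on $[s_0,s_0+T+1]$. By \eqref{eq:H2}, on this interval $c_1\delta^2/6\le Q\le3$, and so the oscillation of $\log Q$ is less than $T/2-4$. Therefore $\zeta(s_1)\ge1/2$ for some $s_1\in[s_0+1,s_0+T+1]$. Iterating, we obtain times $s_i$ with $\zeta(s_i)\ge1/2$ and $1\le s_{i+1}-s_i\le T+1$.

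Suppose that $u(s)<48$ for some $s\ge s_0+1/\delta$. Since $\e^{2\delta s}u$ is increasing, $u\le48\e^2$ on $J=[s-1/\delta,s]$. Then $Q(s_i)\ge1/4$ for all $s_i\in J$. There are at least $1/(2\delta T)$ such times, and $|Q'|\le K$. Hence
\[
u(s)\ge2\e^{-2}\int_JQ\,d\tau\ge\frac1{K\delta T}.
\]
This is a contradiction, because $\delta T\to0$.

\medskip
\emph{Step 4. Conclusion.} For large $t$ we have $\epsilon q/m=kQ/u\le1/2$, and so $\e^{\mu t}M$ is increasing by \eqref{eq:M}. If $M$ remained non-positive, then \eqref{eq:v} would give $2\dot v\le-q$. As $v$ is bounded, $q$ would be integrable at $+\infty$, and so $m\to0$, contrary to Step 3. Thus $M>0$ for large $t$, and Lemma \ref{lem:lyap}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lorenz2}]
(a) The hypothesis is equivalent to $2\sigma r\le R+\mu^2/4$, and it implies $R\le\mu^2/4$. Apply Lemmata \ref{lem:basic}(c) and \ref{lem:bad}.

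(b) We argue along a sequence with $\sigma\downarrow5/3$. By Lemma \ref{lem:large}, we may assume that $r$ is bounded. Put $L=1+\lambda_+$. For large indices we have $\epsilon L\le1/2$, $\epsilon r\le1$ and $\sigma<2$. Fix a nontrivial complete solution, and let $\Lambda=(-\inf M)^+$. By the definition of $M$,
\[
(\dot x-\lambda_+x)^2+(\lambda_+-\lambda_-)\,x(\dot x-\lambda_+x)=-M-q^2-2\theta mq\le\Lambda .
\]
Since $\lambda_+-\lambda_->2$, this gives $\dot q\le2\lambda_+q+\Lambda/2$. Hence
\[
\tfrac d{dt}(q-Lm)\le-2(q-Lm)+\Lambda/2,
\]
and so $q\le Lm+\Lambda/4$. Using $q\le4r$ and \eqref{eq:M} we get $\dot M+\mu M\ge2mq-\Lambda$. Therefore $\Lambda\le\Lambda/\mu$, that is, $\Lambda=0$. Consequently $M>0$, $x$ has no zeros, and $\epsilon q\le m/2$. Lemma \ref{lem:lyap}(b) completes the argument.

(c) For $r=1$, \eqref{eq:V} and LaSalle's principle show that a complete solution tends to $O$ as $t\to-\infty$. As $V$ is non-increasing and positive away from $O$, the solution is trivial. The sets $\mathcal A$ are uniformly bounded for $r\le2$, and limits of complete solutions are complete. Hence $\max_{\mathcal A}Z\to0$ as $r\downarrow1$, and Lemma \ref{lem:bad} applies.
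\end{proof}

\subsubsection{Proof of Theorem \ref{th:nonconv}}\label{sec:pr-nonconv}

We shall use the continuous dependence on parameters of the local strong unstable manifold associated with a simple positive eigenvalue, together with the uniform exponential decay along it in backward time.

\begin{lemma}\label{lem:cross}
Consider a sequence of parameters such that $(\sigma,b)\to(\sigma_0,b_0)$ with $b_0>0$ and $\beta_0=2\sigma_0-b_0>0$. Assume that $R\to\infty$ and $k\ge k_1>3b_0\beta_0$. Then, for large indices, $x$ takes a negative value on the separatrix.
\end{lemma}

\begin{proof}
Suppose not. Then $X>0$ on the separatrix along a subsequence. System \eqref{eq:sc1} is regular at $\delta=0$, where its strong unstable orbit is
\[
X=2\sech s,\qquad u=2b_0(1+\tanh s),\qquad w=-\tanh s .
\]
On this orbit,
\[
\int_{\mathbb R}\bigl(2\beta_0uQ-k_1Q^2\bigr)\,ds=16b_0\beta_0-\tfrac{16}3k_1=:-4c<0 .
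\]
Fix a large $T$. By \eqref{eq:sc2}, after a time shift and for large indices,
\[
\e^{\mu\delta T}\mathcal M(T)<-2c,\qquad w(T)<-1/2,\qquad u(T)\le5b,
\]
and $Q(T)$ is as small as we wish. As long as $w\le-1/2$ after time $T$, we have $Q(s)\le Q(T)\e^{T-s}$ and $u\le6b$. Then \eqref{eq:sc2} gives
\[
\e^{\mu\delta s}\mathcal M(s)\le-2c+KQ(T)\le-c,
\]
and so $w'<0$ by \eqref{eq:sc3}. Hence these bounds hold for all $s\ge T$. Since $w$ is bounded, the separatrix tends to $O$, while $\e^{\mu t}M$ stays away from $0$. This contradicts Lemma \ref{lem:basic}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonconv}]
(a) Let $\mathcal U$ be the set of points whose forward orbit stays in $\{x>0\}$ and converges to $E^+$. It is open and nonempty. It is not all of $\{x>0\}$, because it omits the initial part of the separatrix. So $\mathcal U$ has a boundary point $p\notin\mathcal U$ with $x>0$. The forward orbit of $p$ lies in $\{x\ge0\}$, and hence in $\{x>0\}$, since the zeros of $x$ are simple. Therefore it converges neither to $E^+$ nor to $E^-$.

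Suppose that it converges to $O$. Take $p_j\in\mathcal U$ with $p_j\to p$. Their orbits come arbitrarily close to $O$, and afterwards they leave a fixed small ball around $O$. The exit points accumulate at a point of the unstable manifold of $O$, different from $O$, whose whole orbit lies in $\{x\ge0\}$. This is impossible, since both branches of that manifold meet $\{x<0\}$.

(b) Here $\epsilon>0$, and so $\beta>0$ and $k\to\infty$ as $r\to\infty$. If $\sigma\le b+1$, apply Lemma \ref{lem:cross} and (a). If $\sigma>b+1$ and $r>r_H$, then the stable manifolds of the three equilibria have measure zero.

(c) Apply Lemma \ref{lem:cross} with $3b_0\beta_0=8$, and then (a).

(d) Write $r=\alpha\sigma$. For large $\sigma$ we have $\alpha\in[(1+\eta)/4,2]$. Put $s=\sigma t$, $x=\sigma x_1$, $y=rx_2$ and $z=r(1-x_3)$. Then
\[
x_1'=\alpha x_2-x_1,\qquad x_2'=x_1x_3-x_2/\sigma,\qquad x_3'=-x_1x_2+2(1-x_3)/\sigma .
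\]
At $1/\sigma=0$, the strong unstable orbit of $(0,0,1)$ is $(\phi',\sin\phi,\cos\phi)$, where $\phi$ solves the pendulum equation $\phi''+\phi'=\alpha\sin\phi$ and leaves $0$ to the right. The energy $(\phi')^2/2+\alpha\cos\phi$ decreases, and so $\phi\to\pi$. This equilibrium is a focus because $\alpha>1/4$. Hence $x_1=\phi'$ takes negative values. By continuity and compactness, the same is true on the separatrix for large $\sigma$, uniformly in $\alpha$. Now apply (a).
\end{proof}

\subsection{Proof of Theorem \ref{th:reduction}}\label{sec:pr-reduction}

\begin{proof}
By \eqref{eq:MB}, $|A|^2$ satisfies the same linear equation as $\Tr(\rho_tN)$ does in (F2). Hence
\[
\nu_t:=\Tr(\rho_tN)-|A(t)|^2=\nu\,\e^{-2\kappa t}.
\]
Fix $t$. The operator $N_A=(a-A)^*(a-A)$ is unitarily equivalent to $N$, and $\Tr(\rho_tN_A)=\nu_t$. Let $P$ be the orthogonal projection onto $\ker N_A=\mathcal E(A)\otimes\mathbb C^2$. Put $P^\perp=1-P$ and $B=(1+N_A)^{1/2}$. Then $BP=P$, $P^\perp\le N_A$ and $B^2P^\perp\le2N_A$.

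The Hilbert-Schmidt norms of $BP\rho_t^{1/2}$ and $BP^\perp\rho_t^{1/2}$ are therefore at most $1$ and $\sqrt{2\nu_t}$. Splitting $\rho_t$ into blocks, we obtain
\[
\Tr\bigl|B(\rho_t-P\rho_tP)B\bigr|\le2\sqrt{2\nu_t}+2\nu_t .
\]
The matrix factor of $\Sigma(A,S,D)$ is the partial trace of $\rho_t$ over the field. So $\Sigma(A,S,D)-P\rho_tP$ is the tensor product of $\ketbra{\mathcal E(A)}{\mathcal E(A)}$ with the partial trace of $P^\perp\rho_tP^\perp$. This operator is non-negative, it is supported on the range of $P$, and its trace is at most $\nu_t$. Thus
\[
\Tr\bigl|B\bigl(\rho_t-\Sigma(A,S,D)\bigr)B\bigr|\le3\bigl(\sqrt{\nu_t}+\nu_t\bigr).
\]
The theorem follows from the form inequality $1+N\le2(1+|A|^2)B^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:main}, \ref{th:basin} and \ref{th:bad}}\label{sec:pr-main}

Take $b=2$, $\sigma=\kappa/\gamma$ and $r=\Cb$. In the time $\gamma t$, the functions
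\[
x=\frac{2g}\gamma\,\e^{\ii\omega t}A,\qquad y=\frac{2g^2}{\kappa\gamma}\,\e^{\ii\omega t}S,\qquad z=\frac{g^2}{\kappa\gamma}(d-D)
\]
solve the complex Lorenz equations
\begin{equation}\label{eq:CL}
\dot x=\sigma(y-x),\qquad\dot y=rx-y-xz,\qquad\dot z=\Re(\overline xy)-2z .
\end{equation}
This system commutes with the rotations $(x,y,z)\mapsto(\e^{\ii\phi}x,\e^{\ii\phi}y,z)$. Its equilibria are the hyperbolic point $O$, which corresponds to $\varrho_\infty$, and the circle of rotations of $E^+$, which corresponds to the limit cycle. The decay estimate and the identity in Lemma \ref{lem:basic}(b), (c) hold for \eqref{eq:CL}, with the same proofs. In particular, solutions are bounded for $t\ge0$. As is well known (see, e.g., \cite{FGM,KMSPS}),
\begin{equation}\label{eq:Im}
\tfrac d{dt}\Im(\overline xy)=-\mu\,\Im(\overline xy).
\end{equation}

\begin{lemma}\label{lem:lift}
\begin{itemize}
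\item[(a)] If $1<\Cb<C_2$ and \eqref{eq:L} has property (P), then \eqref{eq:laser} is globally stable.
\item[(b)] If some solution of \eqref{eq:L} does not converge to an equilibrium, then \eqref{eq:laser} has a pulsating solution.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:Im}, the limit set $\Omega$ of a solution of \eqref{eq:CL} lies in $\{\Im(\overline xy)=0\}$. Hence every orbit in $\Omega$ is a rotation of a complete orbit of \eqref{eq:L}. If $\Omega=\{O\}$, then the solution converges exponentially fast to $O$. Otherwise (P) shows that $\Omega$ meets the circle of equilibria. By (F3), the solution then converges exponentially fast to a point of the circle.

The map $\alpha\mapsto(1+N)^{1/2}\mathcal E(\alpha)$ is smooth, and so $\Sigma$ is locally Lipschitz for $\|\cdot\|_*$. The assertion now follows from Theorem \ref{th:reduction}.

(b) Along the given solution, $4|S|^2+D^2=d^2(1-\Delta/r^2)$ and $\liminf\Delta\ge0$. Since $|d|<1$, after a time shift we may assume that $4|S|^2+D^2\le1$ for $t\ge0$. Let $\rho_t$ be the solution with $\rho_0=\Sigma(A(0),S(0),D(0))$. By (F1) and Theorem \ref{th:reduction} with $\nu=0$, $\rho_t=\Sigma(A(t),S(t),D(t))$. The map $\Sigma$ is injective and continuous for the trace norm, and so it is a homeomorphism on compact sets. If $\rho_t$ were not pulsating, the given real solution would therefore approach $\{O,E^+,E^-\}$, and hence converge.
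\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $b=2$, the condition $3\sigma\le2b+1$ reads $\kappa\le5\gamma/3$, and it implies $C_2=+\infty$. So the first assertion follows from Theorem \ref{th:lorenz} and Lemma \ref{lem:lift}(a).

If $5/3<\sigma\le3$, then $C_2=+\infty$, and the second assertion follows from Theorem \ref{th:nonconv}(b) and Lemma \ref{lem:lift}(b). If $\sigma>3$, we use the result of \cite{PRT} that for all $b>0$ and $\sigma>b+1$ the Hopf bifurcation of $E^\pm$ at $r=r_H$ is subcritical. Thus \eqref{eq:L} has a non-constant periodic solution for $r$ slightly below $C_2$, and Lemma \ref{lem:lift}(b) applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:basin}]
Let $W$ be the stable manifold of $O$ for \eqref{eq:CL}, written in the variables $(A,S,D)$ at $t=0$. The real eigenvalues at $O$ are $-2$ and $\lambda_\pm$, the latter two with multiplicity two. So $W$ has dimension three. By Theorem \ref{th:reduction}, $\rho_t\to\varrho_\infty$ exactly when the initial mean values lie in $W$. On $W$, Lemma \ref{lem:basic}(b) gives $|\overline xy|\le K\e^{2\lambda_-t}$. Since $2\lambda_-<-\mu$, \eqref{eq:Im} forces $\Im(\overline xy)=0$.

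The basin of the cycle is open by (F3), because the mean values are continuous for $\|\cdot\|_*$. To prove that it is dense, take a regular $\varrho$ and a regular $\varrho'$ with $\Im(\overline AS)\ne0$. For the state $(1-s)\varrho+s\varrho'$, the quantity $\Im(\overline AS)$ is a nonzero polynomial in $s$. Hence this state belongs to the basin for all small $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bad}]
Combine Lemma \ref{lem:lift} with Theorem \ref{th:lorenz2} and Theorem \ref{th:nonconv}(c), (d). In (a), note that $(\sigma-1)^2/(4\sigma)<C_2$. In (b), note that $C_2=+\infty$ and that, for each $\alpha>0$, $(3\sigma-5)^2\sigma(\alpha C_*-1)\to64\alpha$ as $\sigma\downarrow5/3$.
\end{proof}

\end{document}
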